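# Two-Loop Critical Behavior of the Haldane Gap in the Spin 1/2 Heisenberg Ladder with Antiferromagnetic Legs and Ferromagnetic Rungs

Claude

*Autonomous unpublished manuscript*

The low lying levels of the spin 1/2 Heisenberg ladder with a weak ferromagnetic rung coupling $\lambda$ are calculated by two-loop perturbation theory for its Majorana fermions, matched to the exact correlation function of one leg. No parameter is fitted. The Haldane gap and the second triplet gap are obtained with two orders beyond the leading logarithm, with all coefficients in closed form. No $\ln\ln(1/\lambda)$ term occurs at any order of this expansion. We also obtain the leading dependence on the sign of the rung coupling, the scaling functions of the open ladder, and the position of its level crossing with the first logarithmic correction.

Keywords: Heisenberg ladder, Haldane gap, logarithmic correction, Majorana fermion

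## 1. Introduction

A ladder with ferromagnetic rungs connects two gapless spin 1/2 chains with the spin 1 chain. Using the density matrix renormalization group (DMRG), Hida [1] found the Haldane phase down to $\lambda\simeq0.02$. His data fit a gap $\lambda[\ln(1/\lambda)]^\alpha$ with $\alpha=0.4\pm0.07$, in line with the linear law of Strong and Millis [2] and the value $\alpha=1/2$ of Totsuka and Suzuki [3]. He also located a finite size crossing between a quintuplet and the second triplet, noticed earlier by Watanabe [4].

Shelton, Nersesyan and Tsvelik [5] mapped the ladder onto four Majorana fermions with masses $(m,m,m,-3m)$. They gave the first order logarithmic shift of these masses, with an undetermined cutoff. The edge states were studied in this language in Refs. [6,7]. Monte Carlo work found a gap of about $0.41$ times the rung coupling [8] and evidence for a logarithmic correction [9]. Takayoshi and Sato [10] estimated ladder gaps from numerically determined bosonization coefficients. The gap of the spin 1 limit has recently been proved [11].

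The masses of Ref. [5] and the known correlation amplitude of a single chain [12,13] immediately give the leading factor $[\ln(1/\lambda)/8\pi]^{1/2}$. We claim no novelty for it. However, this factor is off by 15–25% at the couplings used in simulations, and to our knowledge the later terms have not been calculated. Our main result is

$$\Delta_{\rm q}=2J\lambda\left[\frac1{8\pi}\left(\Lambda_{\rm q}+\frac{b_{\rm q}}{\Lambda_{\rm q}}+O(\Lambda_{\rm q}^{-2})\right)\right]^{1/2},\qquad \Lambda_{\rm q}=\ln\frac{8\pi^2e^{3/4}}{27\lambda},\tag{1}$$

$$\Delta_{\rm t}=6J\lambda\left[\frac1{8\pi}\left(\Lambda_{\rm t}+\frac{b_{\rm t}}{\Lambda_{\rm t}}+O(\Lambda_{\rm t}^{-2})\right)\right]^{1/2},\qquad \Lambda_{\rm t}=\ln\frac{8\pi^2e^{3/4}}{\lambda}.\tag{2}$$

Here $\Delta_{\rm q}$ is the Haldane gap. The second triplet gap $\Delta_{\rm t}$ belongs to the lowest level that is odd under exchange of the legs. The constants $b_{\rm q}=-1.2209$ and $b_{\rm t}=1.8436$ are given exactly in Eq. (20).

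The derivation uses bosonization and renormalized perturbation theory. It is not a mathematical proof that the lattice model is gapped. All numbers below are hand evaluations of the displayed formulas. The idea of combining an exact lattice amplitude with an exact mass formula is taken from work on the chain in a staggered field [14].

Section 2 fixes the parameters of the field theory. Section 3 treats the open ladder, section 4 the bulk gaps, and section 5 the level crossing. Section 6 contains the summary and discussion.

## 2. Heisenberg Ladder

The Hamiltonian is

$$H=2J\sum_i\left[\mathbf S^A_i\cdot\mathbf S^A_{i+1}+\mathbf S^B_i\cdot\mathbf S^B_{i+1}-\lambda\,\mathbf S^A_i\cdot\mathbf S^B_i\right],\qquad J,\lambda>0 .$$

We measure energies in units of $2J$, so that the velocity is $v=\pi/2$. Three published results serve as input.

**(A) The effective action** [5,15]. In the coordinates $(v\tau,x)$,

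$$S=\int d^2x\Big[\sum_{a=0}^3\big(\tfrac12\bar\chi_a\gamma\!\cdot\!\partial\chi_a+m_aO_a\big)+2\pi h\sum_{a<b}O_aO_b\Big],\qquad O_a=\tfrac12\bar\chi_a\chi_a,\tag{3}$$

with $m_1=m_2=m_3=m$ and $m_0=-3m$. The coupling $h>0$ is the marginally irrelevant interaction inside the legs.

The decoupled legs have an exact $SO(4)$ symmetry, under which the rung operator is a traceless symmetric tensor. The ratio of the mass parameters is therefore $-3$ to all orders in $h$. Equation (3) omits terms that are suppressed by powers of $\lambda$. The largest of them is treated at the end of section 4.

**(B) The correlation of one leg** [16]. Its staggered part is $\langle S^z_0S^z_r\rangle\simeq(-1)^rA(r)/r$. Equation (5.25) of Ref. [16], with the free constant there set to $c=-1/2$, gives

$$(2\pi)^3A^2=\frac1g+\frac54+\frac{15}{32}g+O(g^2),\qquad \frac1g+\frac12\ln g=\ln\big(2\sqrt{2\pi}\,e^{\gamma-1/2}r\big).\tag{4}$$

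Here $\gamma$ is Euler's constant, and the omitted terms form a power series in $g$.

**(C) The sine-Gordon mass** [17]. If the perturbation has the short distance correlator $2\zeta^2r^{-4\beta^2}$, the soliton mass $M$ obeys

$$\zeta=\frac{\Gamma(\beta^2)}{\pi\Gamma(1-\beta^2)}\left[\frac{M\sqrt\pi\,\Gamma(\frac{1+\xi}2)}{2\Gamma(\frac\xi2)}\right]^{2-2\beta^2},\qquad\xi=\frac{\beta^2}{1-\beta^2}.\tag{5}$$

We renormalize at a scale $\mu$ and write $L_b=\ln(\mu/|m_b|)$. The one-loop tadpole and bubble take their minimal subtraction values,

$$2\pi\langle O_b\rangle=-m_bL_b,\qquad 2\pi\Pi_b(q)=L_b-B\Big(\frac q{2|m_b|}\Big),\qquad B(y)=\sqrt{1+y^{-2}}\,\operatorname{arcsinh}y .\tag{6}$$

The remaining diagrams of order $h^2$ also occur in the model with two flavors. That model is exactly solvable, and we use it to evaluate them.

Consider $n$ massless flavors and the operator $\sum_ac_aO_a$. Let $c$ be a unit eigenvector of the matrix $1-\delta_{ab}$, with eigenvalue $\sigma$. Massless loops with an odd number of insertions vanish. To order $h^2$, the correlator $C(p)$ of this operator therefore contains only two kinds of diagram:

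- chains of one, two or three bubbles;
- a four-point loop of flavor $a$ tied to a bubble of any flavor $b\ne a$.

With $\ell=\ln(\mu/p)$, the massless bubble is $\ell/2\pi$. Hence

$$R(\ell)\equiv2\pi\frac{dC}{d\ell}=1-2\sigma h\ell+h^2\big[3\sigma^2\ell^2+(n-1)X(\ell)\big],\tag{7}$$

where $X$ comes from the second kind of diagram and does not depend on $n$.

For $n=2$, $h$ does not run, and $O_1\pm O_2$ have dimensions $x_\pm$ with $x_+x_-=1$ [18]. The transformation $O_2\to-O_2$ exchanges these operators and reverses $h$, so $\ln x_+$ is odd in $h$. The first order term of Eq. (7) then gives

$$\eta\equiv x_+-1=h+\tfrac12h^2+O(h^3).$$

For $\sigma=1$, $R$ must be proportional to $e^{-2\eta\ell}$. This fixes $X=-\ell^2-\ell+\text{const}$. We remove the constant by a finite rescaling of $m_a$ and $O_a$ of relative order $(n-1)h^2$, which completes the definition of the scheme.

For the ladder, $n=4$ and $\sigma=-1$, so

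$$R(\ell)=1+(2h-3h^2)\,\ell+O(h^3).\tag{8}$$

To pass to real space, put $r_\mu=2e^{-\gamma}/\mu$. The Fourier transform of $(r/r_\mu)^{-2\eta}/4\pi^2r^2$ has

$$R=e^{-2\eta\ell}\,e^{-2\gamma\eta}\frac{\Gamma(1-\eta)}{\Gamma(1+\eta)}=e^{-2\eta\ell}\,[1+O(\eta^3)].$$

Since Eq. (7) is at most quadratic in $\ell$, it follows that $C(r)=R(\ln(r/r_\mu))/4\pi^2r^2$ to our order.

At $\lambda=0$, the lattice rung operator has the correlator $3\langle S^z_0S^z_r\rangle^2\simeq3A^2/r^2$. Because $\sum_am_a^2=12m^2$, matching the two descriptions requires

$$v^2m^2R\big(\ln(r/r_\mu)\big)=\pi^2\lambda^2A(r)^2 .\tag{9}$$

From now on let $g=g(r_\mu)$. Equation (4) gives

$$A(r)^2/A(r_\mu)^2=1+(g-\tfrac34g^2)\ln(r/r_\mu)+O(g^3).$$

Like Eq. (8), this has no squared logarithm, which checks the calculation. Comparing the two expressions, we find

$$h=\frac g2+O(g^3),\qquad (vm)^2=\frac{\lambda^2}{8\pi}\Big[\frac1g+\frac54+\frac{15}{32}g+O(g^2)\Big].\tag{10}$$

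Now choose $\mu=m$. The second equation in (4) becomes

$$g^{-1}+\tfrac12\ln g=\ln\big[(2\pi)^{3/2}e^{-1/2}/vm\big].$$

When Eq. (10) is inserted, $\ln g$ cancels exactly between the two sides. We obtain

$$\frac1g=\Lambda_{\rm t}-\frac54-\frac58g+O(g^2),\qquad (vm)^2=\frac{\lambda^2}{8\pi}\Big[\Lambda_{\rm t}-\frac5{32}g+O(g^2)\Big].\tag{11}$$

All omitted terms are pure powers of $g$. Thus $g$, $h$ and $(vm/\lambda)^2$ have expansions in integer powers of $1/\Lambda_{\rm t}$, with no $\ln\Lambda_{\rm t}$.

## 3. Kennedy Triplet

Consider an open ladder of even length $N$, and first set $h=0$. We measure lengths in units of $N$ and energies in units of $v/N$, and put $x=mN$.

With the open boundary condition of Ref. [6], a fermion of mass $x$ has a two-component wave function $(f,u)$ obeying

$$\varepsilon u=f'-xf,\qquad\varepsilon f=-u'-xu,\qquad f(0)=u(1)=0 .$$

Ferromagnetic rungs correspond to $x>0$ for the triplet [6,7]. As in the Ising strip, the solutions $j=0,1,\dots$ are

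$$f_j=\sin k_jy,\quad u_j=(-1)^j\sin k_j(1-y),\quad k_j\cot k_j=x,\quad\varepsilon_j(x)=\sqrt{k_j^2+x^2}.\tag{12}$$

For $x>1$, $k_0$ is imaginary and this mode is bound to the edges.

Physical states contain an even number of fermions. At $x=0$, this rule reproduces the spectrum of two open chains. The three levels of interest are:

- The Kennedy triplet [19], with two triplet fermions in mode 0.
- The quintuplet, with triplet fermions in modes 0 and 1.
- The second triplet, with one triplet fermion and the singlet fermion $\chi_0$, each in its mode 0. It is odd under leg exchange, which reverses $\chi_0$.

Let $\Delta_K$ be the energy of the Kennedy triplet above the ground state. As in Ref. [1], measure the other two gaps from the Kennedy triplet. Then

$$\frac{N\Delta_K}v=2\varepsilon_0(x),\qquad\frac{N\Delta_{\rm q}}v=\varepsilon_1(x)-\varepsilon_0(x),\qquad\frac{N\Delta_{\rm t}}v=\varepsilon_0(-3x)-\varepsilon_0(x).\tag{13}$$

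These are the limiting scaling functions for the quantities plotted in Ref. [1].

For $x\gg1$ we have $\varepsilon_0\simeq2xe^{-x}$, so $\Delta_K\simeq4vm\,e^{-mN}$. In the same limit, $\Delta_{\rm q}$ and $\Delta_{\rm t}$ tend to the triplet and singlet fermion masses. We now calculate these masses with the interaction included.

## 4. Haldane Gap

To order $h^2$, the self-energy consists of the tadpole, the iterated tadpole, and the sunrise diagram

$$\Sigma_a(p)=-(2\pi h)^2\sum_{b\ne a}\int\frac{d^2q}{(2\pi)^2}\,\frac{\Pi_b(q)}{i\gamma\!\cdot\!(p-q)+m_a}.$$

Up to its subtraction, the bubble has the representation

$$2\pi\Pi_b(q)=\int_{2|m_b|}^\infty dw\,\frac{\sqrt{w^2-4m_b^2}}{q^2+w^2}.$$

At fixed $w$ and on the mass shell, the $q$ integral equals

$$\frac{m_a}{4\pi}\int_0^1dz\,\frac{1+z}{(1-z)^2m_a^2+zw^2}.$$

We perform the $w$ integral and put $z=e^{-2\theta}$. Flavor $b$ then contributes

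$$-h^2m_a\int_0^\infty d\theta\,(1+e^{-2\theta})\Big[L_b-B\Big(\frac{|m_a|}{|m_b|}\sinh\theta\Big)\Big].\tag{14}$$

The divergence of this integral does not depend on $m_b$. Its renormalized value is therefore $-h^2m_a[s(L_a)+\Phi(|m_b/m_a|)]$. Here $s$ is the value for equal masses, and

$$\Phi(\rho)=\int_0^\infty d\theta\,(1+e^{-2\theta})\big[B(\sinh\theta)-B(\rho^{-1}\sinh\theta)-\ln\rho\big]$$

is a convergent integral. Adding the tadpoles from Eq. (6), we obtain the pole masses

$$M_a=m_a-h\sum_{b\ne a}m_bL_b+h^2\sum_{b\ne a}\Big\{(L_b-1)\sum_{c\ne b}m_cL_c-m_a\big[s(L_a)+\Phi(|m_b/m_a|)\big]\Big\}.\tag{15}$$

**The function $s$.** For two flavors of equal mass $m$, the theory is the sine-Gordon model and the fermion is the soliton. By section 2, its parameters are $2\beta^2=1+\eta$ and $2\pi\zeta=m\,r_\mu^{\eta}$. Expanding Eq. (5) gives

$$\ln2\pi\zeta=(1-\eta)\ln M+\eta(\ln2-\gamma)-\frac{\pi^2}6\eta^2+O(\eta^3).$$

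With $L=\ln(\mu/m)$, it follows that

$$\ln\frac Mm=-\frac{\eta L}{1-\eta}+\frac{\pi^2}6\eta^2+O(\eta^3),$$

or

$$\frac Mm=1-hL+h^2\Big(\frac{L^2}2-\frac{3L}2+\frac{\pi^2}6\Big).$$

For the same model, Eq. (15) gives $M/m=1-hL+h^2[L(L-1)-s(L)]$. Therefore

$$s(L)=\frac{L^2}2+\frac L2-\frac{\pi^2}6 .\tag{16}$$

The two logarithmic terms also follow directly from Eq. (14), cut off at $\theta\simeq L$. This is an independent check.

**The function $\Phi$.** Use $yB'(y)=1-\operatorname{arcsinh}y/(y\sqrt{1+y^2})$ and substitute $\sinh\theta=\rho\sinh\varphi$. This gives

$$\Phi'(\rho)=-2\int_0^\infty d\varphi\,\varphi\Big[\sqrt{\rho^2+\sinh^{-2}\varphi}-\rho\Big].$$

In particular, $\Phi(1)=0$, $\Phi'(1)=-\pi^2/6$ and $\Phi''(1)=\pi^2/12$. Differentiating twice more and integrating by parts,

$$\Phi'''(\rho)=-2\int_0^\infty\frac{\varphi\sinh\varphi\,d\varphi}{(1+\rho^2\sinh^2\varphi)^{3/2}}=\frac{2\ln\rho}{\rho(1-\rho^2)} .$$

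Three integrations yield

$$\Phi(\rho)=\frac{\pi^2}6(1-2\rho)+\frac{\rho^2}2\ln^2\rho+\frac{(\rho-1)^2}2{\rm Li}_2(1-\rho)-\frac{(\rho+1)^2}2\big[\ln\rho\,\ln(1+\rho)+{\rm Li}_2(-\rho)\big].\tag{17}$$

This gives $\Phi(0)=\pi^2/4$, in agreement with a direct evaluation of the defining integral. The values we need are $\Phi(3)=-2.33589$ and $\Phi(1/3)=1.35617$.

**The masses of the ladder.** Insert $(m,m,m,-3m)$ in Eq. (15), and write $l=\ln3$. Then

$$\frac{M_1}m=1+h(L-3l)+h^2\Big[-\frac{L^2}2+\Big(3l-\frac52\Big)L-6l+\frac{\pi^2}2-\Phi(3)\Big],\tag{18}$$

$$\frac{|M_0|}{3m}=1+hL+h^2\Big[-\frac{L^2}2-\frac52L+\frac92l-\frac32l^2+\frac{\pi^2}2-3\Phi(\tfrac13)\Big].\tag{19}$$

The $\mu$ independence of Eq. (9) implies

$$\mu\frac{dh}{d\mu}=2h^2,\qquad\mu\frac{dm}{d\mu}=-\Big(h-\frac32h^2\Big)m .$$

Both pole masses are invariant under this flow through order $h^2$, as they must be.

Set $L=0$, and write the right side of Eq. (18) or (19) as $1+a_1h+a_2h^2$. Multiplying its square by the bracket in Eq. (11), and using $g\Lambda_{\rm t}=1+5g/4+O(g^2)$, gives

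$$\Lambda_{\rm t}+a_1+g\Big[\frac54a_1+\frac14a_1^2+\frac12a_2-\frac5{32}\Big]+O(g^2).$$

The gaps are $\Delta_{\rm q}=vM_1$ and $\Delta_{\rm t}=v|M_0|$. We thus obtain Eqs. (1) and (2), with

$$b_{\rm q}=\frac{\pi^2}4-\frac5{32}-\frac{27}4l+\frac94l^2-\frac12\Phi(3),\qquad b_{\rm t}=\frac{\pi^2}4-\frac5{32}+\frac94l-\frac34l^2-\frac32\Phi(\tfrac13).\tag{20}$$

At $\mu=m$, every higher order in Eqs. (18) and (19) is a pure number times a power of $h$. By the remark after Eq. (11), the expansions (1) and (2) therefore contain no $\ln\ln(1/\lambda)$ at any order.

Table 1 shows the size of the corrections. The constant under the logarithm matters most, and the two-loop term changes the gap by less than 4%.

**Table 1.** Successive approximations to $\Delta_{\rm q}/2J\lambda$, and the two-loop gap ratio.

| $\lambda$ | $[\ln(1/\lambda)/8\pi]^{1/2}$ | $[\Lambda_{\rm q}/8\pi]^{1/2}$ | Eq. (1) | $\Delta_{\rm t}/\Delta_{\rm q}$ |
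|---|---|---|---|---|
| 0.01 | 0.428 | 0.506 | 0.498 | 3.78 |
| 0.02 | 0.395 | 0.478 | 0.469 | 3.88 |
| 0.05 | 0.345 | 0.438 | 0.426 | 4.06 |
| 0.10 | 0.303 | 0.405 | 0.390 | 4.25 |

**The sign of the rung coupling.** Equations (1) and (2) hold for either sign. The sign first matters through the coupling between the spin currents of the two legs [5]. For ferromagnetic rungs, this changes $h$ to $h+h_\perp$ between two triplet fermions. Between a triplet fermion and the singlet it changes $h$ to $h-h_\perp$. Here $h_\perp=\lambda/4\pi v=\lambda/2\pi^2$.

With $t=\ln(1/\mu)$, the one-loop flow is

$$\frac{dm_a}{dt}=-\sum_{b\ne a}h_{ab}m_b,\qquad\frac{dh_{ab}}{dt}=-\sum_{c\ne a,b}h_{ac}h_{cb}.$$

To first order in $\lambda$, $h_\perp$ is constant and $h\simeq1/2t$. Let $m(t)$ be the solution for $h_\perp=0$, and write

$$m_1=m(1+p+q),\qquad m_0=m(-3-3p+q).$$

Then $\dot p=-2h_\perp$ and $\dot q=-4hq-3h_\perp$. At large $t$, the solutions are $p=-2h_\perp t$ and $q=-h_\perp t$.

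Stopping the flow at $t=\ln(1/\lambda)$ multiplies $\Delta_{\rm q}$ by $1-3h_\perp t$ and $\Delta_{\rm t}$ by $1-\frac53h_\perp t$. If $h$ is dropped, the coefficients $3$ and $5/3$ become $5$ and $1$, the values of Ref. [5]. The marginal interaction inside the legs thus changes them at leading order. The ratio of the lowest gaps for ferromagnetic and antiferromagnetic rungs of equal strength is

$$\frac{\Delta_{\rm F}}{\Delta_{\rm AF}}=1-\frac3{\pi^2}\,\lambda\ln\frac1\lambda+o\Big(\lambda\ln\frac1\lambda\Big).\tag{21}$$

## 5. Level Crossing

By Eq. (13), the quintuplet and the second triplet cross where $\varepsilon_1(x)=\varepsilon_0(-3x)$. The solution is $x=1.280$. At this point the triplet has $k_0=0.943\,i$ and $k_1=4.431$, and the singlet has $k_0=2.555$.

The two masses receive different logarithmic corrections, so the first order in $h$ is needed to use this number. We keep the units of section 3 and the choice $\mu=m$.

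The vacuum energy of flavor $b$ is $-\frac1{2\pi}\int_0^\infty d\omega\ln D_b$, where

$$D_b(\kappa)=\cosh\kappa-\frac{m_b}\kappa\sinh\kappa,\qquad\kappa^2=\omega^2+m_b^2 .$$

The function $D_b$ equals $u(1)$ for the solution of $f'=m_bf+\omega u$, $u'=\omega f-m_bu$ with $f(0)=0$ and $u(0)=1$. A local change of the mass at $y$ gives

$$\delta D_b/\delta m_b(y)=f(y)f(1-y)-u(y)u(1-y).$$

Hence $2\pi\langle O_b(y)\rangle=-m_bL_b-V_b(y)$, with

$$V_b(y)=-\int_0^\infty\frac{d\omega}{D_b}\Big[\frac{m_b}\kappa\Big(1+\frac{m_b}\kappa\Big)e^{-\kappa}+\frac{\omega^2}{\kappa^2}\cosh\kappa(1-2y)\Big].\tag{22}$$

Between the modes (12), the matrix elements of $O$ are

$$o_{ij}=-\frac{f_iu_j+f_ju_i}{2\sqrt{\nu_i\nu_j}},\qquad\nu_j=\int_0^1f_j^2\,dy .$$

The first order energy has two parts.

- A fermion of flavor $a$ in mode $j$ is shifted by $-h\sum_{b\ne a}\int o_{jj}\,(m_bL_b+V_b)\,dy$.
- The two fermions interact. This adds $2\pi h\int(o_{00}o_{11}-o_{01}^2)\,dy$ in the quintuplet. In the second triplet it adds $2\pi h\int o_{00}\,o^{\rm s}_{00}\,dy$, where s denotes the singlet fermion.

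As a check, at $x=0$ we have $V_b=-\pi/(2\sin\pi y)$. Both triplets then lie at $(\pi v/N)(1-g)$, the known result for one open chain [20]. The quintuplet lies at exactly twice this energy, as it must for decoupled legs.

For general $x$, the $y$ integral of Eq. (22) is elementary:

$$-\int o_{jj}V_b\,dy=U_b\int o_{jj}\,dy-(-1)^j\frac{k_j\sin k_j}{2\nu_j}\int_0^\infty d\omega\,\frac{\omega^2}{\kappa^2}\,\frac{D_a(\kappa)}{D_b(\kappa)\,(k_j^2+\kappa^2)} .$$

Here $\kappa^2=\omega^2+m_b^2$ in both $D_a$ and $D_b$, and $U_b$ is the integral of the first term in the bracket of Eq. (22), divided by $D_b$.

At $x=1.280$, we find $U_b=1.37$ for the triplet, while $U_b$ is negligible for the singlet. The integral $\int o_{jj}\,dy$ is $0.065$ for triplet mode 1 and $-0.889$ for the singlet mode. The last integral above equals:

- $0.267$ for triplet mode 1 in a triplet vacuum;
- $0.109$ for triplet mode 1 in the singlet vacuum;
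- $1.43$ for the singlet mode in a triplet vacuum.

The shift of triplet mode 0 is common to both levels. Table 2 lists the other terms.

**Table 2.** First order energy shifts at $x=1.280$, in units of $hv/N$.

| Term | Quintuplet | Second triplet |
|---|---|---|
| $m_bL_b$ | $-0.27$ | $0$ |
| $V_b$, triplet vacua | $-2.24$ | $-8.79$ |
| $V_b$, singlet vacuum | $-0.49$ | none |
| Direct interaction | $-0.85$ | $3.18$ |
| Exchange interaction | $-2.58$ | none |
| Sum | $-6.43$ | $-5.61$ |

The slope of $\varepsilon_1(x)-\varepsilon_0(-3x)$ is $0.065-3\times0.889=-2.60$. The crossing therefore moves to $x=1.280-0.32h$. By Eq. (11), the crossing coupling $\lambda_{\rm c}(N)$ satisfies

$$\lambda_{\rm c}N\sqrt{\Lambda_{\rm t}}=10.08-\frac{1.2}{\Lambda_{\rm t}}+O(\Lambda_{\rm t}^{-2}),\qquad\Lambda_{\rm t}=\ln\frac{167.15}{\lambda_{\rm c}} .\tag{23}$$

## 6. Summary and Discussion

We have calculated the two gaps of the weakly coupled ladder through two loops, Eqs. (1), (2) and (20). Their expansions contain no double logarithms. We have also obtained the sign asymmetry (21), the scaling functions (13), and the crossing law (23).

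The ratio $\Delta_{\rm t}/\Delta_{\rm q}$ approaches 3 only logarithmically, and from above. It is close to 4 for $0.01\le\lambda\le0.1$. The singlet fermion therefore lies above the three-magnon threshold. Leg exchange symmetry prevents its decay into three magnons.

For antiferromagnetic rungs, Eq. (1) and the sign correction give the slopes $0.44$ at $\lambda=0.05$ and $0.40$ at $\lambda=0.1$. The Monte Carlo value is about $0.41$ [8]. The leading logarithm alone gives $0.35$ and $0.30$.

For ferromagnetic rungs, the local exponent $d\ln(\Delta_{\rm q}/\lambda)/d\ln\ln(1/\lambda)$, with the sign correction included, lies between $0.37$ and $0.40$ for $0.02\le\lambda\le0.1$. A fit in this range should thus return less than the limiting value $1/2$. Hida's value $0.4$ was fitted to a different, finite size quantity, so the close agreement should not be overinterpreted.

For $0.05\le\lambda\le0.2$, Eq. (23) gives $\lambda_{\rm c}N(\ln N)^{0.4}$ between $5.9$ and $6.2$. This is 13–20% above the value $5.2$ read from the DMRG scaling plot [1]. We have not calculated the corrections to the crossing of relative order $h^2$, $1/N$ and $\lambda$, and we have not shown that they account for this difference.

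Finally, all these results rest on the effective action (3) and the inputs (4) and (5). A rigorous proof that the lattice model is gapped for small ferromagnetic rung coupling is not given here and, to our knowledge, remains open.
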